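\documentclass[a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ai}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{center}
\Large{\textbf{Bias and long-distance law of the discrete eigenvalues\\
for the Stochastic Nonlinear Schr\"odinger Equation\\ in fiber optics}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider an arbitrary $N$-soliton in a focusing fiber of length $\LL$, with additive
Gaussian noise of small spectral density $D$. The noise acts on a large time window and its
bandwidth tends to infinity at any rate. We prove that the received eigenvalues are biased,
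and that the bias is an explicit linear function of their covariance. For one soliton it
equals $\frac23iD\LL$, whereas the existing models give $0$ or $iD\LL$. We then prove that
the Gaussian law of first-order perturbation theory holds for $\LL\ll D^{-1/3}$, and that
this range is sharp. At $\LL\sim D^{-1/3}$ the limit is a Langevin system, which is
non-Gaussian for a two-soliton bound state. On longer fibers the eigenvalues become
independent. Finally we show that, on average over the phases, the amplitude of a soliton is
never less noisy inside a multi-soliton than in isolation.
\end{abstract}

\section{Introduction.}

A signal travelling in a focusing fiber with distributed amplification obeys the stochastic
Nonlinear Schr\"odinger Equation (NLSE)
\begin{equation}\label{snlse}
 \frac{\partial q}{\partial z}=\frac i2\frac{\partial^2q}{\partial t^2}+iq|q|^2+\eta .
\end{equation}
Here $q(z,t)$ is the envelope, $z\in[0,\LL]$ the distance and $t\in\R$ the retarded time.
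The noise $\eta$ is Gaussian and centered, with
\begin{equation}\label{white}
 \langle\eta(z,t)\eta^*(z',t')\rangle=2D\,\delta(z-z')\delta(t-t'),\qquad
 \langle\eta(z,t)\eta(z',t')\rangle=0 .
\end{equation}
To give a meaning to \eqref{snlse} we restrict the noise to a bandwidth $B$ and to a time
window of length $W$, and we let both tend to infinity. No upper bound is imposed on $B$.
The window has to contain the signal and to satisfy $DW\LL\to0$.

For $\eta=0$ the equation is solved by the Nonlinear Fourier Transform (NFT) \cite{zs72,ft},
and the discrete eigenvalues $\zeta_k=\alpha_k+i\beta_k$ are conserved. \emph{Eigenvalue
communication} \cite{hn93} uses them to carry the information. The corresponding channel is
described by the law of the displacements $\nu_k=\zeta_k(\LL)-\zeta_k(0)$.

For several eigenvalues, this law has been studied by first-order perturbation theory
\cite{kaup76,yk14,ga19,km25}. In particular, Prati and Barletti \cite{pb18} find
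$\langle\nu_k\rangle=0$, express the covariance through the unperturbed Jost functions, and
evaluate it for one soliton. These derivations are formal and give no range of validity in
$\LL$ or $B$. For a single soliton, timing jitter goes back to Gordon and Haus \cite{gh86}
and is treated rigorously in \cite{dg08}. A finer one-soliton model, which keeps four
parameters and discards the radiation, leads to a noncentral chi-squared law and to
$\langle\nu_1\rangle=iD\LL$ \cite{dty05,zc17}; it underlies the capacity bounds of
\cite{shev16}. The dissociation of a bound state by fluctuations of the input is studied in
\cite{mar20}. The closest rigorous work known to us is by Holmer and Zhang \cite{hz26}. They
apply It\^o's formula to the Lax eigenvalue of one Korteweg--de Vries soliton, under
multiplicative noise with a fixed correlation length, and resolve its drift. The effect of
radiation on the mean amplitude in that problem was noticed in \cite{wh24}.

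In this work we obtain three results for any number $N$ of solitons.
\begin{itemize}
\item The mean of $\nu_k$ is a Coulomb-type sum of covariances, reminiscent of Dyson's
Brownian motion \cite{dys62}, and the total bias never vanishes (Theorem~\ref{th:mean}).
For one soliton, $\langle\nu_1\rangle\sim\frac23iD\LL$.
\item The law of $\nu$ has three regimes, according to whether $\LL$ is much smaller than,
comparable to, or much larger than $D^{-1/3}$ (Theorem~\ref{th:law}). The formulas of
\cite{pb18} for the covariance are proved in the first regime. For a two-soliton bound state
the first-order law fails in the other two, although $D\LL$ is still small.
\item The phase-averaged variance of $\beta_k$ is at least that of an isolated soliton, and
it is strictly larger in a bound state (Theorem~\ref{th:ineq}).
\end{itemize}

The energy of the noise diverges with $B$, so the received signal need not be close to a
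multi-soliton in $L^2$. We work instead with the Jost coefficient $a(\zeta)$, whose
derivatives in $q$ obey bounds that do not involve $q$. We show that if $a$ is close to a
Blaschke product, then the Jost functions are close to solitonic ones up to a time-dependent
phase. White noise does not see this phase. The use of $a$ to control multi-solitons at low
regularity comes from \cite{kv22,kt24}, and the use of It\^o's formula on conserved
quantities, followed by averaging, is in the spirit of \cite{kp08}.

Section~\ref{sec:not} contains the notation and the basic estimates. In
Section~\ref{ssec:close} we compare the noisy signal with a multi-soliton, and in
Section~\ref{ssec:out} we derive the statistics of the output. Sections~\ref{ssec:one} and
\ref{ssec:bound} treat one soliton and bound states. Section~\ref{sec:concl} is devoted to
conclusions.

\section{Notation.}\label{sec:not}

\subsection{The Nonlinear Fourier Transform at finite energy.}

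We regard $L^2=L^2(\R;\C)$ as a real Hilbert space, with $(f,g)=\re\int fg^*dt$ and norm
$\|\cdot\|$. The symbol $\dagger$ denotes the adjoint, and $\sigma_3=\mathrm{diag}(1,-1)$.
For $q\in L^2$ and $\zeta=\alpha+i\beta$ in the upper half plane $\C^+$, we write the Jost
functions of the Zakharov--Shabat system as $\phi=e^{-i\zeta t}u$ and $\psi=e^{i\zeta t}v$.
Then
\begin{equation}\label{zs}
 u_t=Au,\qquad v_t=(A-2i\zeta)v,\qquad
 A=\begin{pmatrix}0&q\\-q^*&2i\zeta\end{pmatrix},
\end{equation}
with $u(-\infty)=(1,0)^T$ and $v(+\infty)=(0,1)^T$. The Volterra series for $u,v$ converge
because $\iint_{s<t}|q(t)|e^{-2\beta(t-s)}|q(s)|\,ds\,dt\le\|q\|^2/2\beta$. Hence $u,v$ are
holomorphic in $\zeta$ and smooth in $q\in L^2$. We call $M=(u,v)$ the Jost matrix. Its
determinant $a(\zeta;q)=u_1(+\infty)$ does not depend on $t$.

Since $A+A^\dagger=\mathrm{diag}(0,-4\beta)$, the propagator $T(t,s)$ of $u_t=Au$ has norm
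at most $1$ for $s\le t$. Moreover $\partial_t|u|^2=-4\beta|u_2|^2$ and
$\partial_t|v|^2=4\beta|v_1|^2$. So, for every $q$,
\begin{equation}\label{contr}
 |u|\le1,\qquad|v|\le1,\qquad\|u_2\|^2\le\frac1{4\beta},\qquad\|v_1\|^2\le\frac1{4\beta}.
\end{equation}

\begin{definition}
Let $\zeta_k\in\C^+$ be a simple zero of $a$, so that $\phi=b_k\psi$ at $\zeta_k$. The
position $x_k\in\R$ and the phase $\theta_k\in\R/2\pi\mathbb Z$ are defined by
\begin{equation}\label{pk}
 p_k(t):=b_ke^{2i\zeta_kt}=\exp\big(i\theta_k+2i\zeta_k(t-x_k)\big).
\end{equation}
\end{definition}

At $\zeta_k$ we have $u=p_kv$, and \eqref{contr} gives
\begin{equation}\label{loc}
 |u|\le\min(1,|p_k|),\quad|v|\le\min(1,|p_k|^{-1}),\quad
 |u||v|\le e_k(t):=e^{-2\beta_k|t-x_k|}.
\end{equation}
Along the deterministic NLSE, $a$ is constant and $b_{k,z}=2i\zeta_k^2b_k$ \cite{zs72,ft}.
Equivalently,
\begin{equation}\label{free}
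 \zeta_{k,z}=0,\qquad x_{k,z}=-2\alpha_k,\qquad\theta_{k,z}=-2|\zeta_k|^2 .
\end{equation}
These laws extend by continuity from Schwartz solutions to $H^2$ solutions.

We write $F'h$ for the differential of a functional $F(q)$ in the direction $h$. The
classical variational formulas \cite{kaup76} are
\begin{equation}\label{var}
 a'h=\int(u_2v_2\,h+u_1v_1\,h^*)\,dt,\qquad\zeta_k'h=\int(f_kh+g_kh^*)\,dt,
\end{equation}
where $f_k=-u_2v_2/a_\zeta$ and $g_k=-u_1v_1/a_\zeta$ are evaluated at $\zeta_k$. The real
gradients are therefore $\nabla\alpha_k=g_k+f_k^*$ and $\nabla\beta_k=-i(g_k-f_k^*)$.

\subsection{Multi-solitons and the first-order covariance.}

Fix distinct $\zeta_k^0=\alpha_k^0+i\beta_k^0\in\C^+$, $k=1,\dots,N$, and disjoint closed
discs $U_k\subset\C^+$ centered at them. Put
\[
 a^0(\zeta)=\prod_k\frac{\zeta-\zeta_k^0}{\zeta-\zeta_k^{0*}},\qquad
 V_k=-2\alpha_k^0,\qquad\omega_k=-2|\zeta_k^0|^2 .
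\]
Positive constants $c,K$ may change from line to line. They never depend on $D,B,W,\LL$, on
the signal, or on its positions and phases.

Let $\zeta_k\in U_k$, and let $p=(p_1,\dots,p_N)$ consist of points of the Riemann sphere.
Set $\xi_k=(1,-p_k)^T$, or $\xi_k=(0,1)^T$ if $p_k=\infty$. The dressing matrix is
\[
 G(\zeta;p)=G_N\cdots G_1,\qquad
 G_k(\zeta)=\Id-\frac{\zeta_k-\zeta_k^*}{\zeta-\zeta_k^*}P_k,
\]
where $P_k$ is the orthogonal projection onto $(G_{k-1}\cdots G_1)(\zeta_k)\xi_k$. It is real
analytic in $(\zeta_1,\dots,\zeta_N,p)$, and $p$ ranges over a compact set. It satisfies
\[
 G(\infty)=\Id,\quad G(\zeta)G(\zeta^*)^\dagger=\Id,\quad
 \det G=\prod_k\frac{\zeta-\zeta_k}{\zeta-\zeta_k^*},\quad G(\zeta_k)\xi_k=0 .
\]
With $p(t)$ as in \eqref{pk}, the $N$-soliton is
\begin{equation}\label{Q}
 Q(t)=2i\lim_{\zeta\to\infty}\zeta\,G_{12}(\zeta;p(t)).
\end{equation}
Its Jost matrix is $G(\zeta;p(t))$, and its parameters are $\zeta_k,x_k,\theta_k$
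\cite[Part I, Ch.~II]{ft}. We write $Q(x,\theta)$ when the eigenvalues are the $\zeta_k^0$.
The next lemma is a special case of Potapov's factorization \cite{pot55}.

\begin{lemma}\label{lem:rigid}
Let $M(\zeta)$ be a $2\times2$ matrix, holomorphic in $\C^+$, with columns of norm at most
$1$. If $\det M=\det G$ and $M(\zeta_k)\xi_k=0$ for all $k$, then $M=\Omega G$ with a
constant $\Omega\in SU(2)$.
\end{lemma}
\begin{proof}
The residue of $G^{-1}$ at $\zeta_k$ has range $\C\xi_k$. So $\Omega=MG^{-1}$ is holomorphic
in $\C^+$, with determinant $1$. Since $G$ is unitary on $\R\cup\{\infty\}$, the maximum
principle gives $\mathrm{tr}\,\Omega^\dagger\Omega\le2$. A matrix of determinant $1$ with
this property is unitary, and a holomorphic unitary matrix is constant.
\end{proof}

In particular $G$ does not depend on the order of the eigenvalues. If all the $p_j$ lie in
$\{0,\infty\}$, then $G$ is diagonal. If this holds for all $j\ne k$, we take $\zeta_k$ last
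and find that $G$ is a one-soliton matrix times a diagonal matrix on the right. The
parameter of that soliton is a nonzero constant multiple of $p_k$. The diagonal factor does
not affect $Q$, $f_k$ or $g_k$.

We shall also use $R=G\sigma_3G^{-1}$, whose off-diagonal entries are $R_{12}=-2u_1v_1/a$
and $R_{21}=2u_2v_2/a$. Since $R(\zeta^*)^\dagger=R(\zeta)$,
\begin{equation}\label{R}
 R=\sigma_3+\sum_j\Big(\frac{\Pi_j}{\zeta-\zeta_j}+\frac{\Pi_j^\dagger}{\zeta-\zeta_j^*}\Big),
 \qquad(\Pi_j)_{12}=2g_j,\quad(\Pi_j)_{21}=-2f_j .
\end{equation}

\begin{definition}
The matrix $\Sigma(x,\theta)$ is the Gram matrix of
$\nabla\alpha_1,\nabla\beta_1,\dots,\nabla\alpha_N,\nabla\beta_N$ at $Q(x,\theta)$. We also
set $\Sigma_0=\mathrm{diag}(\beta_1^0/3,\beta_1^0,\dots,\beta_N^0/3,\beta_N^0)$.
\end{definition}

The matrix $\Sigma$ is the real form of the functions
\[
 C_{jk}=\int(f_jf_k^*+g_jg_k^*)\,dt,\qquad E_{jk}=\int(f_jg_k+g_jf_k)\,dt
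\]
of \cite{pb18}. For the input $Q(x^0,\theta^0)$, first-order theory predicts that
$\nu\in\C^N=\R^{2N}$ is a centered Gaussian vector with covariance
\begin{equation}\label{first}
 D\int_0^\LL\Sigma(x^0+Vz,\theta^0+\omega z)\,dz .
\end{equation}

\begin{lemma}\label{lem:sigma}
\emph{(a)} $\Sigma$ is bounded and Lipschitz, and $\Sigma\ge c\,\Id$.\\
\emph{(b)} $\Sigma\to\Sigma_0$ as $\min_{j\ne k}|x_j-x_k|\to\infty$, uniformly in $\theta$.\\
\emph{(c)} The limit
$\bar\Sigma(x,\theta)=\lim_{\ell\to\infty}\ell^{-1}\int_0^\ell\Sigma(x+Vz,\theta+\omega z)\,dz$
exists and has the properties in \emph{(a)}.
\end{lemma}
\begin{proof}
(a) At a multi-soliton, $f_k(t)$ and $g_k(t)$ are smooth functions of $p(t)$, bounded by
$Ke_k(t)$. In the spherical metric, $p_l(t)$ moves with speed at most $Ke_l(t)$ when $x_l$
or $\theta_l$ varies, and at most $K|t-x_l|e_l(t)$ when $\zeta_l$ varies. Hence $\Sigma$ is
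bounded and Lipschitz.

Next, \eqref{Q} is a smooth function of $(\zeta_1,\dots,\zeta_N,p)$ that vanishes on
$\{0,\infty\}^N$. Its derivatives in the eigenvalues at fixed $p$ are thus bounded by
$K\sum_le_l(t)$. It follows that the derivatives of $Q$ in $\alpha_k,\beta_k$ at fixed
$x,\theta$ are bounded in $L^2$. These $2N$ vectors are biorthogonal to the $2N$ gradients.
For $y\in\R^{2N}$, pairing the two linear combinations with coefficients $y$ gives
$|y|^2\le K|y|\,(y^T\Sigma y)^{1/2}$.

(b) The blocks with $j\ne k$ are bounded by $K\int e_je_k\,dt\to0$. For the block $(k,k)$ we
center $t$ at $x_k$. Along a subsequence the other $p_l$ tend to $0$ or $\infty$, and
dominated convergence reduces the block to that of one soliton. In that case
\begin{equation}\label{one}
 Q=\frac{-4\beta p^*}{1+|p|^2},\qquad f=\frac{-2i\beta p}{(1+|p|^2)^2},\qquad
 g=\frac{-2i\beta|p|^2p^*}{(1+|p|^2)^2}.
\end{equation}
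The substitution $s=|p|^2$ gives $C=2\beta/3$ and $E=-\beta/3$, as in \cite{pb18}. The block
is $\mathrm{diag}(C+E,C-E)=\mathrm{diag}(\beta/3,\beta)$.

(c) If $V_j\ne V_k$, the block $(j,k)$ tends to zero as $z\to\infty$. If $V_j=V_k$, we shift
$t$ by $V_kz$. Then $p_l(t)$ is multiplied by $e^{i\omega_lz}$ when $V_l=V_k$, and it tends
to $0$ or $\infty$ otherwise. So the block equals $o(1)$ plus a continuous function of
$\theta+\omega z$ on the torus. Such a function of $z$ is almost periodic and has a mean.
The bounds in (a) pass to the mean.
\end{proof}

\subsection{The noise and the evolution of functionals.}

Let $\rho\ge0$ be smooth, even and supported in $[-\frac12,\frac12]$, with integral $1$. For
$B,W\ge1$ set $\rho_B(t)=B\rho(Bt)$, $I=[-W/2,W/2]$ and $\Phi h=\rho_B\star(1_Ih)$, where
$\star$ is convolution. Equation \eqref{snlse} is understood as
\begin{equation}\label{spde}
 dq=\Big(\frac i2q_{tt}+iq|q|^2\Big)dz+\sqrt D\,\Phi\,dw,\qquad q(0)=Q(x^0,\theta^0),
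\end{equation}
with $w$ a cylindrical Wiener process on $L^2$. This replaces $\delta(t-t')$ in \eqref{white}
by the kernel of $S=\Phi\Phi^\dagger$,
\[
 S(t,s)=\int_I\rho_B(t-r)\rho_B(s-r)\,dr\ge0 .
\]
The kernel vanishes for $|t-s|>1/B$, and $\int S\,ds\le1$, $\iint S\,ds\,dt=W$.

Equation \eqref{spde} has a unique global solution with continuous paths in $H^1$
\cite{dbd03}. The paths are in $H^2$ by Gronwall's lemma, since $H^1\subset L^\infty$. So
It\^o's formula \cite{dpz} applies to smooth functionals on $L^2$. Let $(h_m)$ be the image
under $\Phi$ of an orthonormal basis, and put
\[
 \Ai F=\frac12\sum_mF''(h_m,h_m),\qquad\Gamma(F,\tilde F)=\sum_m(F'h_m)(\tilde F'h_m).
\]
Then $dF$ is the sum of the deterministic evolution of $F$, of the drift $D\,\Ai F\,dz$, and
of a martingale increment. The martingales have brackets $D\,\Gamma(F,\tilde F)\,dz$. For the
energy this yields
\begin{equation}\label{mass}
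 \langle\|q(z)\|^2\rangle\le K(1+DBWz).
\end{equation}

We have
\begin{equation}\label{circ}
 \sum_mh_m(t)h_m^*(s)=2S(t,s),\qquad\sum_mh_m(t)h_m(s)=0 .
\end{equation}
Thus, if $F'h=\int(fh+gh^*)\,dt$ and similarly for $\tilde F$, then
$\Gamma(F,\tilde F)=2\int(f\,S\tilde g+g\,S\tilde f)\,dt$. We write $\Gamma_\infty$ for the
same expression with $S=\Id$. At a multi-soliton, $\Gamma_\infty(\zeta_j,\zeta_k^*)=2C_{jk}$
and $\Gamma_\infty(\zeta_j,\zeta_k)=2E_{jk}$.

\begin{lemma}\label{lem:univ}
Let $F$ be $a(\zeta)$, $\mathbf e^Tu(t_0,\zeta)$ or $\mathbf e^Tv(t_0,\zeta)$, where
$\mathbf e\in\C^2$ is a unit vector. For every $q\in L^2$ we have $\|F'\|\le\beta^{-1/2}$
and $|\Ai F|\le W$.
\end{lemma}
\begin{proof}
Exchanging the components of $v$ and reversing $t$ gives the function $u$ of the signal
$q^*(-t)$. So it is enough to treat $u$ and $a$. For $\mathbf e^Tu$ let
$y(s)=\mathbf e^TT(t_0,s)$. For $a$ let $y=(v_2,-v_1)$ and $t_0=+\infty$. In both cases the
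row $y$ solves $y_s=-yA$. As in \eqref{contr}, $|y|\le1$ and
$\int_{s<t_0}|y_2|^2ds\le1/4\beta$. With
$H=\left(\begin{smallmatrix}0&h\\-h^*&0\end{smallmatrix}\right)$, Duhamel's formula gives
\begin{align*}
 F'h&=\int_{s<t_0}(y_1u_2\,h-y_2u_1\,h^*)\,ds,\\
 F''(h,h)&=2\iint_{s<t<t_0}y(t)H(t)T(t,s)H(s)u(s)\,ds\,dt .
\end{align*}
The first bound follows from the Cauchy--Schwarz inequality. By \eqref{circ},
\begin{equation}\label{AF}
 \Ai F=-2\iint_{s<t<t_0}S(t,s)\,y(t)T^\sharp(t,s)u(s)\,ds\,dt,\qquad
 T^\sharp=\mathrm{diag}(T_{22},T_{11}).
\end{equation}
Since $\iint_{s<t}S=W/2$, the second bound follows.
\end{proof}

\section{Propagation of the discrete eigenvalues.}

\subsection{Signals with an almost solitonic spectrum.}\label{ssec:close}

For $\gamma>0$ let $\mathcal O_\gamma$ be the open set of $q\in L^2$ such that
$|a(\cdot\,;q)-a^0|<\gamma$ on $\bigcup_kU_k$. It contains signals of arbitrarily large
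energy. By Rouch\'e's theorem there is $\gamma_0>0$ such that, for $\gamma\le\gamma_0$ and
$q\in\mathcal O_\gamma$, each $U_k$ contains exactly one zero $\zeta_k$ of $a$, with
$|\zeta_k-\zeta_k^0|\le K\gamma$ and $|a_\zeta(\zeta_k)|\ge c$.

\begin{lemma}\label{lem:param}
On $\mathcal O_{\gamma_0}$, each of the functionals $F=\zeta_k,x_k,\theta_k$ is smooth, with
$\|F'\|\le K$ and $|\Ai F|\le KW$.
\end{lemma}
\begin{proof}
For $F(\zeta;q)$ holomorphic in $\zeta$, the chain rule reads
\begin{equation}\label{chain}
 \Ai\big[F(\zeta_k(q);q)\big]=\Ai F+\Gamma(F_\zeta,\zeta_k)+F_\zeta\,\Ai\zeta_k
 +\tfrac12F_{\zeta\zeta}\Gamma(\zeta_k,\zeta_k).
\end{equation}
For $F=a$ the left side vanishes, whence
\begin{equation}\label{drift}
 \Ai\zeta_k=-\frac1{a_\zeta}\Big(\Ai a+\Gamma(a_\zeta,\zeta_k)
 +\tfrac12a_{\zeta\zeta}\Gamma(\zeta_k,\zeta_k)\Big).
\end{equation}
Lemma~\ref{lem:univ} and Cauchy's estimates in $\zeta$ prove the claim for $\zeta_k$. By
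\eqref{chain}, the same bounds hold for $\mathbf e^Tu(t_0,\zeta_k)$ and
$\mathbf e^Tv(t_0,\zeta_k)$.

Now fix $q$ and take $t_0=x_k(q)$, where $|u|=|v|$. Differentiating $a=\det(u,v)$ in $\zeta$
gives $c\le|a_\zeta|\le K|v|$. Choose $\mathbf e=v^*/|v|$. Near $q$, with $t_0$ and
$\mathbf e$ frozen, the functional $\Lambda=\log(\mathbf e^Tu/\mathbf e^Tv)=\log p_k(t_0)$ is
smooth, and at $q$ it obeys the stated bounds. By \eqref{pk},
\[
 x_k=t_0+\frac{\re\Lambda}{2\beta_k},\qquad
 \theta_k=\im\Lambda+\frac{\alpha_k}{\beta_k}\re\Lambda .
\]
Since $\re\Lambda=0$ at $q$, one more application of the chain rule concludes the proof.
\end{proof}

We now identify the coefficients of the It\^o equation for $\zeta_k$. Define
\begin{equation}\label{mk}
 m_k(x,\theta)=\sum_{j\ne k}\frac{2E_{kj}}{\zeta_k^0-\zeta_j^0}
 -\sum_j\frac{2C_{kj}}{\zeta_k^0-\zeta_j^{0*}},
\end{equation}
with $C,E$ evaluated at $Q(x,\theta)$. The effect of the two cutoffs is measured by
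\[
 \varepsilon(q)=\frac{1+\|q\|}B+\sum_k\|1_{\R\setminus I}\,e_k\| .
\]

\begin{lemma}\label{lem:key}
There is a bounded function $\varpi(\gamma)$, independent of $B$ and $W$ and tending to zero
as $\gamma\to0$, such that for $\gamma\le\gamma_0$ and $q\in\mathcal O_\gamma$
\[
 |\Gamma(\zeta_j,\zeta_k^*)-2C_{jk}|+|\Gamma(\zeta_j,\zeta_k)-2E_{jk}|+|\Ai\zeta_k-m_k|
 \le\varpi(\gamma)+K\varepsilon(q).
\]
Here $C,E,m$ are evaluated at the positions and phases of $q$.
\end{lemma}
\begin{proof}
\emph{Step 1: removal of the cutoffs.} At $\zeta_k$ we have $y(t)T(t,s)u(s)=a=0$. So in
\eqref{AF} for $F=a$ we may replace $T^\sharp$ by $T^\sharp-T$. Its norm is at most
$2\|T-\Id\|\le K\int_s^t(1+|q(r)|)\,dr$. For $s<r<t\le s+1$, \eqref{loc} gives
$|y(t)||u(s)|\le Ke_k(r)$. Also $\iint_{s<r<t}S\,ds\,dt\le1/B$ for every $r$. Therefore
\[
 |\Ai a(\zeta_k)|\le\frac KB\int(1+|q|)\,e_k\,dr\le K\varepsilon(q).
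\]
By \eqref{zs} and \eqref{loc}, $|f_k|\le Ke_k$ and $|\partial_tf_k|\le K(1+|q|)e_k$. Hence
\[
 \|Sf_k-f_k\|\le2\|\rho_B\star f_k-f_k\|+\|1_{\R\setminus I}f_k\|\le K\varepsilon(q),
\]
and likewise for $g_k$. So we may drop $\Ai a$ from \eqref{drift} and replace every $\Gamma$
by $\Gamma_\infty$, with an error $K\varepsilon(q)$. The remaining expressions are bounded
and do not contain $B$ or $W$.

\emph{Step 2: comparison with a multi-soliton.} Let $q_n\in\mathcal O_{\gamma_n}$ with
$\gamma_n\to0$. We show that those expressions, evaluated at $q_n$ and at
$Q(x(q_n),\theta(q_n))$, differ by $o(1)$. This proves the existence of $\varpi$, once the
value at a multi-soliton is found in Step~3. Denote the two Jost matrices by $M_n(t,\zeta)$
and $\tilde M_n(t,\zeta)=G(\zeta;p^n(t))$. Fix $\zeta_\circ\in\C^+$ with
$a^0(\zeta_\circ)\ne0$, and put
$\Omega_n(t)=M_n(t,\zeta_\circ)\tilde M_n(t,\zeta_\circ)^{-1}$.

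Let $t_n$ be any sequence. By \eqref{contr} and Montel's theorem, every subsequence has a
further one along which $M_n(t_n,\cdot)\to M$ locally uniformly and $p^n(t_n)\to p$. We have
$\det M=a^0$ on the discs, hence in $\C^+$. The value $p_k(t_n)$ belonging to $q_n$ is at
spherical distance at most $K\gamma_n$ from $p_k^n(t_n)$, by the speed bound in the proof of
Lemma~\ref{lem:sigma}. So $M(\zeta_k^0)\xi_k=0$, and Lemma~\ref{lem:rigid} gives
$M=\Omega G(\cdot\,;p)$ with $\Omega=\lim\Omega_n(t_n)\in SU(2)$. As $t_n$ was arbitrary,
\[
 M_n-\Omega_n\tilde M_n\to0,\qquad\mathrm{dist}(\Omega_n,SU(2))\to0,
\]
uniformly in $t\in\R$ and locally uniformly in $\zeta$.

We claim that $\Omega_n$ is almost diagonal. For large $\ell$ we have
$\|G(i\ell;p)-\Id\|\le K/\ell$, so $|(\Omega_n)_{21}|\le|u_2(t,i\ell)|+K/\ell+o(1)$, where
$u$ belongs to $q_n$. By \eqref{contr}, for every $r>0$,
\[
 \limsup_n\int_{|t-x_k(q_n)|\le r}|(\Omega_n)_{21}|^2dt\le\frac K\ell+\frac{Kr}{\ell^2}.
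\]
Since $\ell$ is arbitrary, the left side is zero. Thus there are measurable functions
$\chi_n(t)$ of modulus one such that
\[
 M_n-\mathrm{diag}(\chi_n,\chi_n^*)\,\tilde M_n\to0
\]
in measure on bounded sets of the variable $t-x_k(q_n)$. The convergence is locally uniform
in $\zeta$, so it also holds for the $\zeta$-derivatives.

The diagonal factor multiplies $u_1v_1$ by $\chi_n^2$ and $u_2v_2$ by $\chi_n^{-2}$, and it
does not depend on $\zeta$. It therefore cancels in the integrands of
$\Gamma_\infty(\zeta_j,\zeta_k^*)$, $\Gamma_\infty(\zeta_j,\zeta_k)$ and
$\Gamma_\infty(a_\zeta,\zeta_k)$. By \eqref{loc} these integrands are bounded by
$Ke^{-c|t-x_k|}$, and dominated convergence applies. Finally, $a_\zeta$ and $a_{\zeta\zeta}$
at $\zeta_k(q_n)$ converge to the derivatives of $a^0$ at $\zeta_k^0$.

\emph{Step 3: the drift at a multi-soliton.} By \eqref{var} and \eqref{R}, at a
multi-soliton
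\[
 a'(\zeta)=a(\zeta)\sum_j\Big(-\frac{\zeta_j'}{\zeta-\zeta_j}
 +\frac{(\zeta_j^*)'}{\zeta-\zeta_j^*}\Big).
\]
Consequently
\[
 \Gamma_\infty(a(\zeta),\zeta_k)=a(\zeta)\sum_j\Big(-\frac{2E_{kj}}{\zeta-\zeta_j}
 +\frac{2C_{kj}}{\zeta-\zeta_j^*}\Big).
\]
Differentiating at $\zeta=\zeta_k$ gives
$\Gamma_\infty(a_\zeta,\zeta_k)=-a_{\zeta\zeta}E_{kk}-a_\zeta m_k$. Inserted in
\eqref{drift}, with $\Ai a$ dropped, this yields $m_k$.
\end{proof}

\subsection{The output of the channel.}\label{ssec:out}

Let $\lambda=D^{1/2}\LL^{3/2}$, which is the size of the Gordon--Haus jitter. We fix the
input $Q(x^0,\theta^0)$ and consider any sequence of parameters such that
\begin{equation}\label{regime}
 D\to0,\qquad B\to\infty,\qquad DW\LL\to0,\qquad
 \frac W{1+\LL\max_k|\alpha_k^0|+\lambda}\to\infty .
\end{equation}
The last condition says that the window contains the solitons. Such windows exist for every
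input if $\LL\ll D^{-1/2}$, and for imaginary eigenvalues if $\LL\ll D^{-3/5}$. The bandwidth
may grow arbitrarily fast with respect to the other parameters.

The output is $\nu_k=\zeta_k(q(\LL))-\zeta_k^0$ when $q(\LL)\in\mathcal O_{\gamma_0}$. We set
$\nu_k=0$ otherwise; any bounded convention gives the same results.

Let us first show that the signal keeps its eigenvalues. By Lemma~\ref{lem:univ}, on compact
subsets of $\C^+$ the difference $a(\zeta;q(z))-a^0(\zeta)$ is a martingale with bracket at
most $KDz$, plus a term bounded by $DWz$. The Burkholder--Davis--Gundy inequality and
Cauchy's formula on slightly larger circles give
\[
 \sup_{z\le\LL}\ \max_{\bigcup U_k}|a-a^0|\le KDW\LL+\Upsilon,\qquad
 \langle\Upsilon^4\rangle\le K(D\LL)^2 .
\]
Take $\gamma=(DW\LL)^{1/8}$, and let $z_\gamma$ be the first exit of $q(z)$ from
$\mathcal O_\gamma$. Eventually $KDW\LL\le\gamma/2$, so
\begin{equation}\label{exit}
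 \mathbb P(z_\gamma\le\LL)\le K(D\LL)^2\gamma^{-4}\le K(D\LL)^{3/2}.
\end{equation}
From now on we stop all processes at $z_\gamma$. This does not affect limit laws, and it
changes the first and second moments of $\nu$ by $o(D\LL)$.

For $\tau\in[0,1]$ put
\[
 Z(\tau)=\frac{\zeta(\LL\tau)-\zeta^0}{\sqrt{D\LL}},\qquad
 X(\tau)=x(\LL\tau)-V\LL\tau,\qquad\Theta(\tau)=\theta(\LL\tau)-\omega\LL\tau,
\]
with the phases lifted continuously to $\R$. By \eqref{mass},
\begin{equation}\label{band}
 \sup_{z\le\LL}\Big\langle\frac{(1+\|q(z)\|)^2}{B^2}\Big\rangle
 \le K\Big(\frac1{B^2}+\frac{DW\LL}B\Big)\to0 .
\end{equation}
So, by Lemma~\ref{lem:key}, $\Ai\zeta_k$ is bounded in mean square. It\^o's formula then
gives
\begin{equation}\label{Zmu}
 Z=\mu+O(\sqrt{D\LL}\,)
\end{equation}
in mean square, uniformly in $\tau$. Here $\mu$ is a continuous martingale in $\R^{2N}$ whose
bracket $[\mu]$ has a bounded derivative. In particular $Z$ is tight in $C([0,1])$ and $\mu$
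has bounded moments of all orders.

By \eqref{free} and Lemma~\ref{lem:param},
\begin{equation}\label{XT}
\begin{aligned}
 X_k(\tau)&=x_k^0-2\lambda\int_0^\tau\re Z_k\,ds+o(1),\\
 \Theta_k(\tau)&=\theta_k^0-4\lambda\int_0^\tau\re(\zeta_k^{0*}Z_k)\,ds
 -2\lambda\sqrt{D\LL}\int_0^\tau|Z_k|^2ds+o(1),
\end{aligned}
\end{equation}
uniformly in $\tau$, in probability. Indeed the martingale terms are $O(\sqrt{D\LL})$ and
the It\^o drifts are $O(DW\LL)$. By \eqref{regime} it follows that $\sup_z|x_k|=o(W)$ in
probability. Together with \eqref{band}, this gives
\begin{equation}\label{eps}
 \Big\langle\int_0^{\LL\wedge z_\gamma}\varepsilon(q(z))\,dz\Big\rangle=o(\LL).
\end{equation}
Lemma~\ref{lem:key} now yields, in mean and uniformly in $\tau$,
\begin{equation}\label{bracket}
 [\mu](\tau)=\int_0^\tau\Sigma\big(X(s)+V\LL s,\ \Theta(s)+\omega\LL s\big)\,ds+o(1).
\end{equation}

\begin{theorem}\label{th:mean}
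Under \eqref{regime}, for every $k$,
\begin{equation}\label{bias}
 \langle\nu_k\rangle=\sum_{j\ne k}\frac{\langle\nu_k\nu_j\rangle}{\zeta_k^0-\zeta_j^0}
 -\sum_{j=1}^N\frac{\langle\nu_k\nu_j^*\rangle}{\zeta_k^0-\zeta_j^{0*}}+o(D\LL).
\end{equation}
Moreover $\re\sum_k\langle\nu_k\rangle=o(D\LL)$, while eventually
$\im\sum_k\langle\nu_k\rangle\ge cD\LL$.
\end{theorem}
\begin{proof}
By It\^o's formula, \eqref{Zmu}, Lemma~\ref{lem:key} and \eqref{eps}, the moments
$\langle\nu_k\rangle$, $\langle\nu_k\nu_j\rangle$ and $\langle\nu_k\nu_j^*\rangle$ are, up to
$o(D\LL)$, the means of
\[
 D\int_0^{\LL\wedge z_\gamma}m_k\,dz,\qquad D\int_0^{\LL\wedge z_\gamma}2E_{kj}\,dz,\qquad
 D\int_0^{\LL\wedge z_\gamma}2C_{kj}\,dz .
\]
So \eqref{bias} follows from \eqref{mk}. When we sum over $k$, the first sum in \eqref{bias}
cancels by antisymmetry. The second one contributes
\[
 i\int_0^\infty\Big\langle\Big|\sum_k\nu_ke^{i\zeta_k^0s}\Big|^2\Big\rangle ds .
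\]
The exponentials are linearly independent, so this integral is at least
$c\langle|\nu|^2\rangle$. Finally $\langle|\nu|^2\rangle\ge cD\LL$, by \eqref{bracket} and
Lemma~\ref{lem:sigma}(a).
\end{proof}

\begin{theorem}\label{th:law}
Assume \eqref{regime}.
\begin{enumerate}
\item[(i)] Let $\LL$ be fixed, or let $\LL\to\infty$ with $\lambda\to0$. Then
$\nu/\sqrt{D\LL}$ converges in law to a centered Gaussian vector. Its covariance is the limit
of \eqref{first} divided by $D\LL$.
\item[(ii)] Let $\lambda\to\lambda_0\in(0,\infty)$. Then $(Z,X,\Theta)$ converges in law in
$C([0,1])$ to the unique solution of
\begin{equation}\label{langevin}
\begin{gathered}
 dZ=\bar\Sigma(X,\Theta)^{1/2}d\tilde w,\\
 dX_k=-2\lambda_0\re Z_k\,d\tau,\qquad
 d\Theta_k=-4\lambda_0\re(\zeta_k^{0*}Z_k)\,d\tau,
\end{gathered}
\end{equation}
starting from $(0,x^0,\theta^0)$, where $\tilde w$ is a standard Brownian motion in
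$\R^{2N}$.
\item[(iii)] Let $\lambda\to\infty$. Then $Z$ converges in law to a Brownian motion with
covariance $\Sigma_0$, and $\langle\nu_k\rangle=(\frac23i+o(1))D\LL$ for every $k$.
\end{enumerate}
In each case the second moments of $\nu/\sqrt{D\LL}$ converge to those of the limit.
\end{theorem}
\begin{proof}
The pair $(\mu,[\mu])$ is tight and has bounded moments. Along any convergent subsequence,
the limit of $Z$ is therefore a continuous martingale whose bracket is the limit of $[\mu]$,
and the second moments converge. It remains to identify the bracket.

If $\LL$ is fixed, \eqref{XT} gives $(X,\Theta)\to(x^0,\theta^0)$. By \eqref{bracket} the
limiting bracket is deterministic and equals the one claimed in (i).

In all other cases $\LL\to\infty$; in (ii) and (iii) this follows from
$\lambda=\LL\sqrt{D\LL}=o(\LL)$. Suppose $\lambda\to\lambda_0\in[0,\infty)$. By \eqref{XT},
$(X,\Theta)$ is tight and its limits obey the second line of \eqref{langevin}. For a constant
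path $(X,\Theta)$, Lemma~\ref{lem:sigma}(c) gives
\[
 \int_{\tau'}^\tau\big[\Sigma(X+V\LL s,\Theta+\omega\LL s)-\bar\Sigma(X,\Theta)\big]ds\to0 .
\]
The same holds for step functions. Since $\Sigma$ and $\bar\Sigma$ are Lipschitz, it holds
uniformly on compact sets of continuous paths. Thus the limiting bracket is
$\int_0^\tau\bar\Sigma(X,\Theta)\,ds$, and the limit is a weak solution of \eqref{langevin}.
As $\bar\Sigma$ is Lipschitz and $\bar\Sigma\ge c\,\Id$, its square root is Lipschitz, so the
solution is unique. This proves (ii). For $\lambda_0=0$ the limit is Gaussian with covariance
$\bar\Sigma(x^0,\theta^0)$, which completes (i).

Let now $\lambda\to\infty$ and $j\ne k$. If $V_j\ne V_k$, then \eqref{XT} and
$\lambda=o(\LL)$ give $|x_j-x_k|(\LL\tau)\to\infty$ in probability for every $\tau>0$. If
$V_j=V_k$, then along the subsequence $(x_j-x_k)(\LL\tau)/\lambda$ converges in law to
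\[
 Y(\tau)=-2\int_0^\tau\Psi\,ds,\qquad\Psi=\re(Z_j-Z_k).
\]
By Lemma~\ref{lem:sigma}(a), the continuous martingale $\Psi$ satisfies
$d[\Psi]\ge c\,d\tau$. The occupation times formula \cite[Ch.~VI]{ry} shows that
$\{\Psi=0\}$ has Lebesgue measure zero. The zeros of $Y$ at which $\Psi\ne0$ are isolated.
Hence $Y\ne0$ for almost every $\tau$.

So in both cases $|x_j-x_k|(\LL\tau)\to\infty$ in measure with respect to
$d\tau\,d\mathbb P$. By \eqref{bracket} and Lemma~\ref{lem:sigma}(b), the limiting bracket is
$\tau\Sigma_0$. The only term that survives in \eqref{bias} is
$-\langle|\nu_k|^2\rangle/(2i\beta_k^0)$, with
$\langle|\nu_k|^2\rangle\sim\frac43\beta_k^0D\LL$. This gives the stated mean.
\end{proof}

The system \eqref{langevin} needs no non-resonance condition on the frequencies $\omega_k$.
Resonant combinations of the phases simply remain as variables of $\bar\Sigma$.

\subsection{The case of one soliton.}\label{ssec:one}

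For $N=1$ we have $\Sigma\equiv\Sigma_0$. So \eqref{bracket} and Theorem~\ref{th:mean} give,
throughout the range \eqref{regime},
\[
 \langle|\nu_1|^2\rangle\sim\frac43D\LL\beta_1^0,\qquad
 \langle\nu_1^2\rangle\sim-\frac23D\LL\beta_1^0,\qquad
 \langle\nu_1\rangle\sim\frac23\,iD\LL .
\]
The first two relations are the formulas of \cite{pb18}, now proved. The third is of the same
order, and it replaces the value $0$ of first-order theory. It also differs from the value
$iD\LL$ of the four-parameter model \cite{dty05,zc17} (in \cite{zc17} the drift is written
$\epsilon^2/2$, with $\epsilon^2=2D$). For broadband noise, that model overestimates the mean
gain in amplitude by a factor $3/2$, however small the noise is.

\subsection{The case of bound states.}\label{ssec:bound}

To see that the three regimes are different, we have to compare $\bar\Sigma$ with $\Sigma_0$.
In this section we drop the superscript $0$ from the eigenvalues, and $\mathrm{Av}$ denotes
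the average over $\theta\in(\R/2\pi\mathbb Z)^N$. We expand
\[
 Q(x,\theta)=\sum_{n\in\mathbb Z^N}Q_n(t;x)\,e^{-in\cdot\theta}.
\]
Adding $s$ to all phases conjugates $G$ by $\mathrm{diag}(1,e^{is})$, and so multiplies $Q$
by $e^{-is}$. Hence $Q_n=0$ unless $\sum_jn_j=1$.

\begin{theorem}\label{th:ineq}
For all distinct eigenvalues, all positions and all $k$,
\begin{equation}\label{kappa}
 \mathrm{Av}\,\|\nabla\beta_k\|^2=\beta_k+\kappa_k(x),\qquad
 \kappa_k(x)=\frac14\sum_nn_k(n_k-1)\|Q_n\|^2\ge0 .
\end{equation}
If $N\ge2$ and $\alpha_1=\dots=\alpha_N$, then $\kappa_k(x)>0$ for every $x$.
\end{theorem}
\begin{proof}
We first check the Hamiltonian identity
\begin{equation}\label{ham}
 \nabla\beta_k=\frac i2\,\partial_{\theta_k}Q=\frac12\sum_nn_kQ_ne^{-in\cdot\theta}.
\end{equation}
Let a dot denote $\partial_{\theta_k}$. Differentiating $G(\zeta_j)\xi_j=0$ gives
$\dot G(\zeta_j)\xi_j=0$ for $j\ne k$. Since $\dot\xi_k=\frac i2(\xi_k-\sigma_3\xi_k)$, it
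also gives $\dot G(\zeta_k)\xi_k=\frac i2G(\zeta_k)\sigma_3\xi_k$. Thus the only pole of
$\dot GG^{-1}$ in $\C^+$ is $\zeta_k$, with residue $\frac i2\Pi_k$. This rational matrix is
anti-Hermitian on $\R$ and vanishes at infinity, so
\[
 \dot GG^{-1}=\frac i2\Big(\frac{\Pi_k}{\zeta-\zeta_k}
 +\frac{\Pi_k^\dagger}{\zeta-\zeta_k^*}\Big).
\]
By \eqref{Q} and \eqref{R}, $\dot Q=-2(g_k-f_k^*)$, which is \eqref{ham}.

Now let $J_k(x)=\sum_nn_k\|Q_n\|^2=2\,\mathrm{Av}\,(Q,\nabla\beta_k)$. Then
\[
 \partial_{x_j}J_k=2\sum_nn_k(Q_n,\partial_{x_j}Q_n)
 =4\,\mathrm{Av}\,(\nabla\beta_k,\partial_{x_j}Q)=0,
\]
because moving a soliton does not change the eigenvalues. So we may compute $J_k$ by sending
the positions apart, as in Lemma~\ref{lem:sigma}(b). For one soliton, \eqref{one} gives
$\nabla\beta=Q/2$ and $\|Q\|^2=4\beta$. Hence $J_k=4\beta_k$. By \eqref{ham},
$\mathrm{Av}\|\nabla\beta_k\|^2=\frac14\sum_nn_k^2\|Q_n\|^2$. Subtracting $J_k/4$ gives
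\eqref{kappa}, and $\kappa_k\ge0$ because $n_k$ is an integer.

Suppose that the $\alpha_j$ are equal, $N\ge2$ and $\kappa_k(x)=0$. Then
$Q=Q^{(0)}+Q^{(1)}e^{-i\theta_k}$, where $Q^{(0)}$ and $Q^{(1)}$ are real analytic functions
of $t$ and of the other phases. Neither vanishes identically, since
$\mathrm{Av}\|Q^{(1)}\|^2=J_k$ and $\mathrm{Av}\|Q^{(0)}\|^2=\sum_{j\ne k}J_j$. All solitons
have the same velocity $V_1$, so the deterministic NLSE reads
\[
 i|Q|^2Q=\sum_j\omega_j\partial_{\theta_j}Q-V_1Q_t-\frac i2Q_{tt}
\]
for all $\theta$, at this fixed $x$. The right side has no harmonic $e^{-2i\theta_k}$. On the
left side its coefficient is $i(Q^{(1)})^2Q^{(0)*}$, which is not identically zero by
analyticity. This is a contradiction.
\end{proof}

Consider finally a two-soliton bound state, $\zeta_1=i\beta_1$ and $\zeta_2=i\beta_2$. An
example is the input $2\,\mathrm{sech}\,t$ \cite{sy74}. Here $V=0$, and $\Sigma$ depends only
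on $d=x_1-x_2$ and on $\theta_1-\theta_2$. The latter rotates at a nonzero rate, so
$\bar\Sigma=\mathrm{Av}\,\Sigma$ is a function of $d$ alone.

Complex conjugation maps $Q(x,\theta)$ to $Q(x,-\theta)$. For any signal it changes the sign
of the $\alpha_k$ and preserves the $\beta_k$. So $(\nabla\alpha_j,\nabla\beta_k)$ is odd in
$\theta$, and $\bar\Sigma$ does not couple real and imaginary parts. Since $n_2=1-n_1$,
\eqref{ham} and Theorem~\ref{th:ineq} show that the block of the imaginary parts is
\[
 \begin{pmatrix}\beta_1+\kappa(d)&-\kappa(d)\\-\kappa(d)&\beta_2+\kappa(d)\end{pmatrix},
 \qquad\kappa=\kappa_1=\kappa_2>0 .
\]
By Lemma~\ref{lem:sigma}, $\kappa$ is bounded and continuous, and $\kappa(d)\to0$ as
$|d|\to\infty$. Let $d^0=x_1^0-x_2^0$.

\begin{theorem}\label{th:two}
For a two-soliton bound state with imaginary eigenvalues, under \eqref{regime} and with
$\LL\to\infty$, the vector $\im\nu/\sqrt{D\LL}$ converges in law to a mixture of centered
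Gaussian vectors with covariance
\[
 \begin{pmatrix}\beta_1+\Xi&-\Xi\\-\Xi&\beta_2+\Xi\end{pmatrix}.
\]
Here $\Xi=\kappa(d^0)>0$ if $\lambda\to0$, and $\Xi=0$ if $\lambda\to\infty$. If
$\lambda\to\lambda_0\in(0,\infty)$, then $\Xi$ is a positive random variable that is not
constant, and the limit is not Gaussian.
\end{theorem}
\begin{proof}
The two extreme cases are parts (i) and (iii) of Theorem~\ref{th:law}. In the remaining case,
$(\re Z,X)$ solves a closed subsystem of \eqref{langevin}, and $\im Z$ is driven by Brownian
motions independent of it. Conditionally on $X$, the vector $\im Z(1)$ is thus Gaussian with
the stated covariance, where
\[
 \Xi=\int_0^1\kappa\big(X_1(\tau)-X_2(\tau)\big)\,d\tau>0 .
\]
Since $\bar\Sigma\ge c\,\Id$, Girsanov's theorem allows us to add any constant drift to
$\re Z_1$ by an equivalent change of measure. When this drift tends to infinity, so does
$|X_1-X_2|(\tau)$ for each $\tau>0$, and $\Xi\to0$ in probability. An almost surely constant
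$\Xi$ would keep its positive value under all these measures. So $\Xi$ is not constant, and
the fourth cumulant of $\im Z_1(1)$, which equals $3\,\mathrm{Var}\,\Xi$, is positive.
\end{proof}

The first-order formula \eqref{first} corresponds to $\Xi=\kappa(d^0)$ for all $\LL\gg1$.
Therefore the range $\LL\ll D^{-1/3}$ in Theorem~\ref{th:law}(i) cannot be enlarged.

\section{Conclusions.}\label{sec:concl}

We have determined the leading-order law and the mean of the received eigenvalues for an
arbitrary multi-soliton, with no upper bound on the bandwidth of the noise. The covariance
integrals of first-order theory turn out to determine the bias as well, through \eqref{mk}.
They give the correct covariance as long as the timing jitter is small compared with the
pulse width. When the two become comparable, the noise separates the components of a bound
state. For two solitons the amplitudes then pass from a negatively correlated Gaussian law,
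through a non-Gaussian one, to an independent Gaussian law with smaller variances.

Our results have some limitations. The input is a pure multi-soliton with simple eigenvalues,
and the compactness argument of Lemma~\ref{lem:key} gives no rate of convergence. The
condition $DW\LL\to0$ excludes noise acting on the whole time axis, as well as distances of
order $1/D$. Lastly, the statements are uniform as $B\to\infty$, but we have not constructed
a solution of \eqref{snlse} at $B=\infty$.

\end{document}
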